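\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The $n-1$ Hessian equation via the mean curvature]{The curvature estimate for the $n-1$ Hessian equation via the mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a two-page proof of the Ren--Wang curvature estimate for $\sigma_{n-1}(\kappa)=f(X,\nu)$. We show that the Aubin--Yau inequality for the logarithm of the trace holds for $\sigma_{n-1}$ on the whole G{\aa}rding cone. The estimate then follows from the classical maximum principle for $\log H-N\log\ip X\nu$. The proof does not differentiate eigenvalues, does not split the cone into regions, and uses no earlier curvature estimate.
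\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\R^{n+1}$ be a hypersurface with position vector $X$, outer unit normal $\nu$, second fundamental form $h$ and principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$. Let $\sigma_k$ be the $k$-th elementary symmetric function, and put
\[
\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\},\qquad H=\sigma_1(\kappa),\qquad u=\ip X\nu .
\]

\begin{theorem}[Ren--Wang \cite{RW}]\label{main}
Let $n\ge3$. Let $M\subset\R^{n+1}$ be a compact $C^4$ hypersurface, with or without boundary, which is strictly star-shaped, say $u\ge u_0>0$ and $|X|\le R$. Suppose that
\[
\kappa\in\Gamma_{n-1},\qquad \sigma_{n-1}(\kappa)=f(X,\nu)\quad\text{on }M,
\]
where $f$ is a positive $C^{1,1}$ function on a neighborhood of the unit normal bundle of $M$ in $\R^{n+1}\times\mathbb S^n$. Then
\[
\max_{M,\,i}|\kappa_i|\le C\Big(1+\max_{\partial M,\,i}|\kappa_i|\Big),
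\]
where $C$ depends only on $n$, $R$, $u_0$, $\inf f$ and $\|f\|_{C^{1,1}}$. If $M$ is closed, the boundary term is omitted.
\end{theorem}

This is Theorem 1.1 of Lu and Tsai \cite{LT} together with its boundary version, their Theorem 4.1. The numbers $R$ and $u_0$ are the $C^1$ data of a star-shaped hypersurface. The dependence on them is written in \cite{LT} as dependence on $\|X\|_{C^{0,1}}$.

\subsection*{Previous proofs}
For $\sigma_k(\kappa)=f(X,\nu)$, Guan, Ren and Wang \cite{GRW} proved the estimate for $k=2$, and for convex solutions with any $k$. Ren and Wang \cite{RW} proved Theorem \ref{main} with a test function built on $\log\log\sum e^{\kappa_i}$.

The simplest earlier proof that we know is that of Lu and Tsai \cite{LT}. They work with $\log\kappa_{\max}$, which they differentiate in the viscosity sense using \cite{BCD}, and they distinguish two cases. If $\kappa_{\min}$ is very negative, they prove a concavity inequality by a determinant computation (see \cite{Tu,Qiao} for refinements). Otherwise they invoke Lu's estimate for semi-convex solutions \cite{Lu}. That estimate needs a second concavity inequality and a further case analysis on the ratios $\kappa_i/\kappa_{\max}$.

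Recently Yan \cite{Yan} proved the estimate for all $n/2\le k<n$, and Yang \cite{Yang} independently proved it for $3\le k<n<2k$. These results cover more values of $k$ than we do. Both proofs again use $\log\kappa_{\max}$ and treat two regions of the cone by different methods. The harder region requires G{\aa}rding-root coordinates in \cite{Yan} and an auxiliary hyperbolic polynomial in \cite{Yang}.

\subsection*{What is new}
We show that $\kappa_{\max}$ can be replaced by the mean curvature. Regard $G=\log\sigma_{n-1}$ as a function of a symmetric matrix. In an orthonormal frame, set
\[
G^{ij}=\frac{\partial G}{\partial h_{ij}},\qquad L=\sum_{i,j}G^{ij}\nabla_i\nabla_j,\qquad S=\sum_{i,j}G^{ij}(h^2)_{ij}.
\]

\begin{proposition}\label{AY}
Let $n\ge3$. On every $C^4$ hypersurface in $\R^{n+1}$ with $\kappa\in\Gamma_{n-1}$,
\[
L\log H\ \ge\ \frac{\Delta\log\sigma_{n-1}(\kappa)}{H}-S .
\]
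\end{proposition}

There is no largeness or semi-convexity hypothesis, and there are no parameters to choose. The inequality disposes of all the quadratic third-order terms at once. Its proof rests on one observation: replacing two variables $\lambda_1,\lambda_2$ by $\lambda_1\lambda_2/(\lambda_1+\lambda_2)$ turns $\sigma_{n-1}/(\lambda_1+\lambda_2)$ into $\sigma_{n-2}$ of $n-1$ variables.

Proposition \ref{AY} is the analogue of the inequality of Aubin and Yau \cite{Aubin,Yau} for the Monge--Amp\`ere operator. For $\sigma_2$, inequalities for the logarithm of the trace are known in dimensions three and four; see Qiu \cite{Qiu}, Shankar--Yuan \cite{SY} and Fan--Shankar \cite{FS}. We group the third derivatives as is customary in that setting. To our knowledge, Proposition \ref{AY} is new for $n\ge4$. The term $-N\log u$ in the test function, and the cancellation of the terms involving $d_\nu f$, are standard; see \cite{GRW,LT}.

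\subsection*{Standard facts}
Besides the classical identities of hypersurface geometry, we use only the following facts about $\Gamma_k$, valid in any number of variables \cite{CNS,LinT}. Here $(\lambda|I)$ denotes $\lambda$ with the entries indexed by $I$ deleted.
\begin{enumerate}
\item[(A)] $\Gamma_k$ is the component of $\{\sigma_k>0\}$ that contains the positive cone, and $\log\sigma_k$ is concave on $\Gamma_k$.
\item[(B)] If $\lambda\in\Gamma_k$ and $0\le j\le k-|I|$, then $\sigma_j(\lambda|I)>0$.
\end{enumerate}

\section{The algebraic inequality}

Write $F=\sigma_{n-1}(\lambda)$ for $\lambda\in\R^n$, $n\ge3$, and denote partial derivatives of $F$ by subscripts. By (B), on $\Gamma_{n-1}$ we have, for distinct indices,
\[
\lambda_i+\lambda_j>0,\qquad F_i>0,\qquad F_{ij}>0,\qquad F_{ijl}\ge0 .
\]
Let $j\ne2$. Every monomial of $F$ contains $\lambda_j$ or $\lambda_2$, so
\begin{equation}\label{split}
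F=(\lambda_j+\lambda_2)\,\sigma_{n-2}(\lambda|2j)+\lambda_j\lambda_2F_{2j}.
\end{equation}
Thus $F_j=\sigma_{n-2}(\lambda|2j)+\lambda_2F_{2j}$, and we obtain the polynomial identity
\begin{equation}\label{id}
(\lambda_j+\lambda_2)F_j=F+\lambda_2^2F_{2j}.
\end{equation}

\begin{lemma}\label{key}
For every $\lambda\in\Gamma_{n-1}$, every $\xi\in\R^n$ and every index $i$,
\begin{equation}\label{keyineq}
-F\,D^2(\log F)[\xi,\xi]+2\sum_{j\ne i}F_{ij}\xi_j^2\ \ge\ F_i\,\frac{(\xi_1+\dots+\xi_n)^2}{\lambda_1+\dots+\lambda_n}.
\end{equation}
\end{lemma}

\begin{proof}
Relabel so that $i=1$ and $\lambda_2=\min_{j\ge2}\lambda_j$. Let $j\ge3$. Then $2\lambda_j\ge\lambda_j+\lambda_2>0$, and differentiating \eqref{id} in $\lambda_1$ gives
\begin{equation}\label{rest}
2\lambda_jF_{1j}\ge(\lambda_j+\lambda_2)F_{1j}=F_1+\lambda_2^2F_{12j}\ge F_1 .
\end{equation}

Next put $s=\lambda_1+\lambda_2>0$ and $\mu=\lambda_1\lambda_2/s=\lambda_2-\lambda_2^2/s$. By \eqref{split} with $j=1$,
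\[
F=sP,\qquad P=\sigma_{n-2}(\lambda|12)+\mu F_{12}=\sigma_{n-2}(\mu,\lambda_3,\dots,\lambda_n).
\]
Increasing $\mu$ keeps $P$ positive and moves $(\mu,\lambda_3,\dots,\lambda_n)$ into the positive cone. By (A), this vector lies in $\Gamma_{n-2}\subset\R^{n-1}$, where $\log\sigma_{n-2}$ is concave.

Let primes denote derivatives along the line $\lambda+t\xi$ at $t=0$, and let $\tau=(\xi_1+\xi_2)/s$. Then
\[
(\log s)''=-\tau^2,\qquad \mu''=-\frac2s(\xi_2-\tau\lambda_2)^2,\qquad (\log P)''\le\frac{F_{12}}{P}\,\mu'' ,
\]
the last by the chain rule and concavity. Since $\log F=\log s+\log P$, it follows that
\[
-F(\log F)''\ge F\tau^2+2F_{12}(\xi_2-\tau\lambda_2)^2 .
\]
Now use $2(\xi_2-\tau\lambda_2)^2+2\xi_2^2\ge\tau^2\lambda_2^2$, and then \eqref{id} with $j=1$:
\begin{equation}\label{pair}
-F(\log F)''+2F_{12}\xi_2^2\ \ge\ (F+\lambda_2^2F_{12})\,\tau^2=F_1\,\frac{(\xi_1+\xi_2)^2}{\lambda_1+\lambda_2}.
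\end{equation}

By \eqref{rest} and \eqref{pair}, the left side of \eqref{keyineq} is at least
\[
F_1\bigg(\frac{(\xi_1+\xi_2)^2}{\lambda_1+\lambda_2}+\sum_{j\ge3}\frac{\xi_j^2}{\lambda_j}\bigg).
\]
All the denominators are positive, so the Cauchy--Schwarz inequality gives \eqref{keyineq}.
\end{proof}

\begin{remark}
The right side of \eqref{keyineq} cannot be multiplied by a constant greater than $1$. For $i=1$, $\xi=(1,0,\dots,0)$ and $\lambda=(t,1,\dots,1)$, the ratio of the two sides is $\sigma_1F_1/F$, which tends to $1$ as $t\to\infty$.
\end{remark}

\section{Proof of Proposition \ref{AY}}

Fix a point and an orthonormal frame $e_1,\dots,e_n$ in which $h$ is diagonal at that point. Evaluate $F$ and its derivatives at $\kappa$. Then $G^{ij}=\delta_{ij}F_i/F$ is positive definite, and $\sum_iG^{ii}\kappa_i=n-1$ by homogeneity. Since $\sigma_{n-1}(h)$ is the sum of the principal minors of order $n-1$, for every symmetric matrix $\eta$ we have the usual formula
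\[
D^2G[\eta,\eta]=\sum_{p,q}(\log F)_{pq}\,\eta_{pp}\eta_{qq}-\frac1F\sum_{p\ne q}F_{pq}\,\eta_{pq}^2 .
\]
By the Codazzi equations, $h_{pql}=\nabla_lh_{pq}$ is totally symmetric. Keeping only the terms with $l\in\{p,q\}$, we get
\[
\sum_l\sum_{p\ne q}F_{pq}h_{pql}^2\ \ge\ 2\sum_i\sum_{j\ne i}F_{ij}h_{jji}^2 .
\]
For each $i$, apply Lemma \ref{key} to $\xi^{(i)}=(h_{11i},\dots,h_{nni})$, whose entries add up to $\nabla_iH$. This gives
\begin{equation}\label{third}
\begin{aligned}
-\sum_lD^2G[\nabla_lh,\nabla_lh]
&\ge\sum_i\Big(-D^2(\log F)[\xi^{(i)},\xi^{(i)}]+\frac2F\sum_{j\ne i}F_{ij}h_{jji}^2\Big)\\
&\ge\frac1H\sum_iG^{ii}(\nabla_iH)^2 .
\end{aligned}
\end{equation}
Let $\psi=G(h)=\log\sigma_{n-1}(\kappa)$, so that
\[
\Delta\psi=\sum_iG^{ii}\Delta h_{ii}+\sum_lD^2G[\nabla_lh,\nabla_lh].
\]
Contract Simons' identity $\nabla_i\nabla_jH=\Delta h_{ij}+|h|^2h_{ij}-H(h^2)_{ij}$ with $G^{ij}$ and use \eqref{third}:
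\begin{align*}
LH&=\Delta\psi-\sum_lD^2G[\nabla_lh,\nabla_lh]+(n-1)|h|^2-HS\\
&\ge\Delta\psi+\frac1H\sum_iG^{ii}(\nabla_iH)^2-HS .
\end{align*}
Since $L\log H=H^{-1}LH-H^{-2}\sum_iG^{ii}(\nabla_iH)^2$, the proposition follows. \qed

\section{Proof of Theorem \ref{main}}

As $n\ge3$, we have $H>0$ and $|h|^2=H^2-2\sigma_2(\kappa)\le H^2$. So it suffices to bound $H$. Let $x_0$ be a maximum point of
\[
W=\log H-N\log u ,
\]
where $N>1$ is fixed below. Suppose that $x_0\notin\partial M$ and $H(x_0)\ge1$. We compute at $x_0$, in a frame as above. Constants $C,C_1$ depend only on the data in the theorem, and not on $N$.

Let $\kappa_1$ be the largest principal curvature. By \eqref{id}, $2\kappa_1F_1\ge(\kappa_1+\kappa_2)F_1\ge F$. Hence
\begin{equation}\label{S}
S\ge\frac{F_1\kappa_1^2}{F}\ge\frac{\kappa_1}{2}\ge\frac H{2n}.
\end{equation}
The support function satisfies
\[
\nabla_iu=\kappa_i\ip X{e_i},\qquad \nabla_i\nabla_iu=\sum_lh_{iil}\ip X{e_l}+\kappa_i-u\kappa_i^2 .
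\]
Since $\nabla_l\psi=\sum_iG^{ii}h_{iil}$, it follows that
\begin{equation}\label{Lu}
-L\log u\ge-\frac{Lu}{u}=S-\frac{\ip X{\nabla\psi}+n-1}{u}.
\end{equation}

The equation says that $\psi=\varphi(X,\nu)$, where $\varphi=\log f$. Let $V\in T_\nu\mathbb S^n=T_{x_0}M$ be the gradient of $\varphi$ in the variable $\nu$. We have $\nabla_i\nu=\kappa_ie_i$, $\Delta X=-H\nu$ and $\Delta\nu=\nabla H-|h|^2\nu$. As $|h|\le H$ and $H\ge1$, the chain rule gives
\begin{equation}\label{chain}
\ip X{\nabla\psi}\le\ip V{\nabla u}+C,\qquad \Delta\psi\ge\ip V{\nabla H}-CH^2 .
\end{equation}
(The second inequality needs only $\varphi\in C^{1,1}$. Take normal coordinates $z$ on $\R^{n+1}\times\mathbb S^n$ centered at $(X,\nu)(x_0)$, and apply the chain rule to $\varphi(0)+D\varphi(0)\cdot z-C|z|^2$. Composed with $(X,\nu)$, this function touches the $C^2$ function $\psi=G(h)$ from below at $x_0$.)

Combine Proposition \ref{AY} with \eqref{S}, \eqref{Lu} and \eqref{chain}. The terms containing $V$ add up to $\ip V{\nabla W}$, which vanishes at $x_0$. Therefore
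\[
0\ \ge\ LW\ \ge\ \frac{N-1}{2n}\,H-C_1H-C_1N .
\]
Fix $N=1+2n(C_1+1)$. Then $H(x_0)\le C_1N$.

Thus, wherever $x_0$ lies, $H(x_0)\le\max\{1,\,C_1N,\,\max_{\partial M}H\}$. Finally, $W\le W(x_0)$ and $u_0\le u\le R$ give
\[
|\kappa_i|\le H\le(R/u_0)^N\,H(x_0)\quad\text{on }M .
\]
This proves the theorem. \qed

\end{document}
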